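\documentclass[secnumarabic,aps,prx,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Data-driven decoding of the surface code from a single training shot, with a provable threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks can decode the surface code without an error model, but the training data they need grows rapidly with the code distance $d$, and their error suppression is known only numerically. We give a graph neural network decoder of fixed size that is trained on one run of a memory experiment and provably fails with probability exponentially small in $d$. Its expected decoding time is nearly linear in the space-time volume. The network is trained only to cancel the syndrome locally. We prove that, for Pauli noise with arbitrary finite-range correlations, every network that does this well enough also yields the logical outcome, up to one constant bit. For circuit-level noise, training succeeds up to the maximum-likelihood threshold for decoding one stabilizer type, and hence wherever a fully informed matching decoder suppresses errors. It also succeeds whenever the full correlated syndrome has a uniformly finite Markov length. The same argument certifies an exponentially small failure rate from logarithmically many unlabeled shots. The results are asymptotic, and the constants are large.
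\end{abstract}

\maketitle

\section{Introduction}

Quantum error correction protects a logical qubit by measuring stabilizers repeatedly and inferring from the outcomes whether the logical state has flipped. For the surface code, the probability of a wrong inference falls exponentially with the code distance when the noise is below a threshold that depends on the decoder~\cite{Dennis}. Conventional decoders, such as minimum weight perfect matching (MWPM), are built from an error model and cannot exploit what that model leaves out.

Lange \emph{et al.}~\cite{Lange} showed that data can replace the model. Their graph neural network (GNN), trained on the order of $10^9$ labeled shots, outperforms a fully informed MWPM decoder under circuit-level noise for $d\le 9$, with approximately linear inference time. Each distance needs its own training. The authors derive no threshold, and do not expect one from supervised learning done separately for each distance. Their attempts to use one network for several distances did not match MWPM.

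In this work we show that a data-driven decoder can have a threshold, and that its training set can be a single shot. We change two parts of the design. The network predicts error parities across the faces of a coarse space-time grid, instead of the logical class. It is also trained without labels, by requiring these parities to explain the observed syndrome.

At first sight this objective is too weak, since a correction can explain the syndrome and lie in the wrong logical class. Our main technical result, Theorem~\ref{thm:cert}, shows that a local network can make this mistake only by making it on almost every shot. One label then removes it. Theorem~\ref{thm:one} turns this into a training guarantee at all large distances, and Theorem~\ref{thm:thr} bounds the threshold from below.

The improvement is in the scaling of data and network size, and in having a proof. We report no simulations, and claim no gain in accuracy at the distances studied in~\cite{Lange}.

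\section{Stabilizer codes and decoding}

A run of a memory experiment, or shot, gives a syndrome $s$ and a label $\lambda\in\{0,1\}$. The syndrome lists the values of the X- and Z-detectors, which record changes in stabilizer outcomes. The label records whether $Z_L$ has flipped. A decoder computes an estimate $\hat\lambda$ from $s$. The maximum-likelihood decoder, which knows the noise, minimizes $\Pr(\hat\lambda\ne\lambda)$.

\subsection{Related work}

Recurrent, convolutional and graph-based decoders have improved considerably since~\cite{Lange}, and some are numerically close to optimal~\cite{Bausch,Senior,Gu,Modular}. They rely on large labeled datasets. Ref.~\cite{Bausch} finds that the required data grows exponentially with distance, and extrapolates to $10^{13}$--$10^{14}$ examples at $d=25$. Certified training addresses low-weight failures~\cite{Certified}. Local pre-decoders followed by a global decoder~\cite{Meinerz,Chamberland} are the closest architectures to ours, but are trained on simulated error configurations. Syndrome losses have been used for classical codes~\cite{Lugosch}, and together with supervised losses for quantum codes~\cite{Hu}.

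A second line of work learns the noise from syndromes~\cite{Wagner,BKY,Xiao,Zheng}. In particular, Xiao \emph{et al.}~\cite{Xiao} prove that exponentially small logical error rates can be estimated from polynomially many shots. They assume weak noise that is a composition of independent local Pauli channels with given supports.

A third line concerns mixed-state phases. Sang, Zou and Hsieh~\cite{SZH} showed that a local channel which preserves the toric code space acts unitarily on it. Theorem~\ref{thm:cert} is a robust classical relative of that result, in which a constant density of syndrome may remain. Sang and Hsieh~\cite{SH} construct local recovery maps for known noise with finite Markov length, and Negari \emph{et al.}~\cite{Negari} relate this length to fault tolerance. Appendix~\ref{app:C} adapts their idea. That agreement between independent predictors can replace labels is the principle of co-training~\cite{Blum}.

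The present work differs in two respects. 1) Its correctness guarantee assumes only a finite correlation range, with no parametric form and no bound on the physical error rate. 2) It proves a threshold for a learned decoder whose size and number of training shots are independent of $d$. We know of no earlier model-free decoder with these guarantees.

\subsection{Memory experiments and noise}

We consider a memory-Z experiment on the rotated surface code, occupying a space-time box $\Omega$ with sides $d,d_y,d_t\ge1$ and volume $N=d\,d_yd_t$. The usual patch has $d_y=d$, and $d_y=1$ describes the repetition code. Distances use the maximum norm, and sums of bits are taken modulo 2.

Detectors and elementary Pauli faults have positions in $\Omega$, with bounded density. The bit $E_a$ indicates that fault $a$ occurs. For a suitable constant $r$, the standard circuits have the following properties.
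\begin{itemize}
\item A fault flips only detectors within distance $r$.
\item A fault flips zero or two Z-detectors, except that it may flip one if it is within $r$ of the side $x=0$ or $x=d$. We call these sides the \emph{terminals}.
\item The label $\lambda$ is the parity of the faults at the terminal $x=0$ that flip one Z-detector.
\end{itemize}

The noise has \emph{range} $r$ if any two sets of faults more than $r$ apart are independent. It is \emph{homogeneous} if the layout and the joint law of the faults in a region are invariant under translations in $r\mathbb Z^3$ and under changes of the box size. This invariance is required only when the region keeps its position relative to any side of $\Omega$ within distance $r$ of it.

Finite range allows arbitrary local correlations. After randomized compiling with ideal Pauli layers~\cite{Wallman}, it also covers coherent crosstalk and amplitude damping. Indeed, the Pauli distribution of a twirled noise layer is the distribution of Bell measurements on its Choi state. If the layer is a bounded-depth circuit of local channels, distant outcomes have disjoint light cones and are independent.

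\section{Graph neural network decoder}

\subsection{Data structure}

Fix a multiple $R\ge4r$ of $r$, assume $d\ge15R$, and put $n=\lfloor d/R\rfloor-4$. Cut the region $2R\le x<(n+2)R$ into blocks of side $R$, arranged in columns $0,\dots,n-1$ according to $x$. Along $y$ and $t$ the last block absorbs the remainder, so all sides are less than $2R$. A direction thinner than $R$ has one block.

Two adjacent blocks share a \emph{face}, which is \emph{owned} by the lower block. Let $\Pi_j$ be the set of faces between columns $j-1$ and $j$. The \emph{inner} blocks $B$ are those in columns $1$ to $n-2$. We split $B$ into its first four columns $B_-$, its last four columns $B_+$, and the \emph{core} $B_0$ between them.

A \emph{flux} $\psi$ assigns a bit to each face, and we identify it with its support. We write $\partial\psi(b)$ for its sum over the faces of block $b$, and $\psi(T)$ for its sum over a set $T$. The latter notation also applies to bits on blocks.

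For a fault that flips Z-detectors in two blocks, join those blocks by a shortest path through faces, moving in the order $x,y,t$. The fault lies within $r$ of every block on this path. The true flux $\phi$ is the sum of the paths of the faults that occur. Let $Q_b$ be the parity of the Z-detectors in $b$, and $Q_{<j}$ the parity of all Z-detectors to the left of $\Pi_j$. Checking one fault at a time gives
\begin{equation}
\partial\phi(b)=Q_b\quad(b\in B),\qquad \lambda=\phi(\Pi_j)+Q_{<j}\quad(1\le j<n).
\label{eq:flux}
\end{equation}

A \emph{rule} assigns a Boolean function, or head, to each block. The head reads the X- and Z-detectors within distance $R$ of the block, and outputs a predicted flux $\psi$ on the faces that the block owns. The residual syndrome and the loss of the rule are
\begin{equation}
\sigma_b=Q_b+\partial\psi(b),\qquad \mathrm{loss}=\max_{b\in B}\Pr(\sigma_b=1).
\end{equation}
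Neither involves the label or the faults.

We share heads between blocks of the same \emph{type}. The type records the three block indices modulo 4. Along $y$ and $t$ it also records the exact position of a block among the first three or last three. There are at most 400 types, and a rule with one head per type is called \emph{shared}.

Any shared rule can be built from the graph convolutions used in~\cite{Lange}. Introduce a node for each block, annotated by its type, and connect it to the detector events that it reads. Annotate each event by a one-hot encoding of its kind and its position modulo $4R$. One sum over neighbors recovers the input of the head, and ReLU layers acting on the block node compute its output. The number of parameters is bounded in terms of $R$.

\subsection{Readout}

We replace mean pooling by a fixed matching step. Call two blocks \emph{near} if their indices differ by at most 4 in each direction. A \emph{cluster} is a nonempty subset of $B$ that is connected under this relation. To \emph{scramble with rates} $\nu_S$, select each cluster $S$ a Poisson number of times with mean $\nu_S$. For each selection draw a uniformly random even-sized subset of $S$, and add all these subsets modulo 2.

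The readout uses an absolute constant $\eta$ and one stored bit $c$.
\begin{enumerate}
\item Draw artificial noise $\xi$ by scrambling with rates $\eta^{|S|}$.
\item For $W\subseteq B_0$, let $M_W$ be the smallest set of faces touching $W$ with $\partial M_W=\sigma+\xi$ on $W$. Break ties lexicographically, in one fixed order of the faces. Matching finds $M_W$ in time polynomial in $|W|$~\cite{EJ}.
\item For each face $f$ touching the core, let $W_f$ consist of the core blocks within index distance $w$ of its owner, where $w$ is a large constant times $\log N$. Put $f$ in $M$ if $f\in M_{W_f}$. If the result violates $\partial M=\sigma+\xi$ on the core, replace $M$ by $M_{B_0}$.
\item Output
\begin{equation}
\hat\lambda=Q_{<5}+\psi(\Pi_5)+\xi(B_-)+M(\Pi_5)+c.
\label{eq:out}
\end{equation}
\end{enumerate}

\subsection{Training}

Training receives $r$, the detector layout, and one labeled shot. Put two inner blocks in the same \emph{class} if they have the same type and their corresponding lower neighbors do too. There are at most $4\cdot11^2$ classes. For homogeneous noise and a shared rule, $\Pr(\sigma_b=1)$ is constant on each class.

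For each class, choose a row along $x$ that contains it, and take blocks of the class at spacing eight as its sample. Then try $R=48r,96r,192r,\dots$ while $d\ge15R$. At each scale, search the shared rules for one such that at most a fraction $\varepsilon_0/2$ of every sample has $\sigma_b=1$. Here $\varepsilon_0$ is the constant in Theorem~\ref{thm:cert}. Accept the first rule found, and choose $c$ so that Eq.~(\ref{eq:out}) reproduces the label.

\section{Results}

We treat unknown noise in Sec.~\ref{sec:unknown}, specific noise models in Secs.~\ref{sec:circuit} and~\ref{sec:rep}, and scaling in Sec.~\ref{sec:scale}.

\subsection{Unknown finite-range noise}
\label{sec:unknown}

\begin{theorem}
\label{thm:cert}
There are absolute constants $\eta,\varepsilon_0>0$ with the following property. For any noise of range $r$ and any rule with loss at most $\varepsilon_0$, one of the two values of $c$ gives
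\begin{equation}
\Pr(\hat\lambda\ne\lambda)\le N\,2^{14-d/R}.
\label{eq:main}
\end{equation}
For fixed $R$, the expected decoding time is $O(N\operatorname{polylog}N)$.
\end{theorem}

The reason is simplest when the loss is zero. The residual flux $\rho=\phi+\psi$ then has no boundary, so its parity is the same through every cut $\Pi_j$. The parities through two distant cuts are also independent. Two bits that are both equal and independent must be constant, and this constant is $c$.

At positive loss, a large code contains many residual events, and sparsity alone does not make them decodable. Appendix~\ref{app:A} shows that the independence of distant cuts forces them to occur in small even clusters, although possibly with negative rates. The artificial noise makes the rates positive. Appendix~\ref{app:B} then completes the proof.

Call a family of experiments with homogeneous noise of range $r$ \emph{clearable} if, at one of the training scales $R_*$, every member with $d\ge15R_*$ has a shared rule with loss at most $\varepsilon_0/4$. For example, if every fault has probability at most $p$, the rule $\psi=0$ has loss $O(R^3p)$. All sufficiently weak homogeneous noise of range $r$ is therefore clearable.

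\begin{theorem}
\label{thm:one}
For every clearable family there are constants $C,\alpha>0$ such that the following holds for each member. With probability at least $1-CNe^{-\alpha d}$, training on one labeled shot returns a decoder that has at most $C$ parameters and failure probability at most $CNe^{-\alpha d}$. In this event, training costs $O(d)$ operations and one decoding.
\end{theorem}

\begin{proof}
The statement is vacuous for $d<15R_*$ if $C$ is large. Otherwise, consider all shared rules at scales up to $R_*$. Their number is bounded independently of the box.

For a fixed rule, each sample contains at least $k=\lfloor(n-2)/8\rfloor$ bits $\sigma_b$. They are identically distributed, and independent because they depend on faults more than $r$ apart. By Hoeffding's inequality, their mean differs from its expectation by more than $\varepsilon_0/4$ with probability at most $2e^{-k\varepsilon_0^2/8}$. Except with probability $O(e^{-\Omega(d)})$, all sample means of all these rules are thus accurate to $\varepsilon_0/4$. The search then stops by scale $R_*$, at a rule with loss at most $3\varepsilon_0/4$.

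For each fixed rule with loss at most $\varepsilon_0$, the training shot gives the wrong $c$ with probability bounded by Eq.~(\ref{eq:main}). A union bound over the rules covers the one selected. Theorem~\ref{thm:cert} now applies to fresh shots.
\end{proof}

One label is necessary. For odd $d_y$, applying $X$ to all data qubits just after initialization flips $\lambda$ and changes no detector. It also preserves clearability. No procedure that sees only syndromes can succeed both with and without this extra operation.

Theorem~\ref{thm:cert} does not need homogeneity, so it also gives a certificate for devices whose noise varies from place to place. Let $H$ bound the number of possible heads for a block. Each $\sigma_b$ involves at most four heads. By Hoeffding's inequality,
\begin{equation}
\left\lceil 8\varepsilon_0^{-2}\ln(2NH^4/\beta)\right\rceil
\end{equation}
unlabeled shots estimate $\Pr(\sigma_b=1)$ to within $\varepsilon_0/4$ for all blocks and all rules, with confidence $1-\beta$. Any rule with empirical loss at most $\varepsilon_0/2$ then satisfies Eq.~(\ref{eq:main}) for one value of $c$, however it was found.

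\subsection{Surface code with circuit-level noise}
\label{sec:circuit}

We now let the faults be independent and homogeneous. This includes the depolarizing circuit noise of~\cite{Lange}, which decomposes into independent Pauli faults~\cite{Chao}. A fault may flip both X- and Z-detectors. We give two criteria for clearability.

The first compares with the best decoder that reads only Z-detectors. Fault-tolerant computation requires error strings to be suppressed in all three directions, so we use three \emph{test experiments}. They are the memory experiment, the memory experiment with its boundary types exchanged, and the stability experiment~\cite{Gidney}. Their terminals are normal to $x$, $y$ and $t$, respectively. We use only two properties of these circuits:
\begin{itemize}
\item[(i)] Farther than $r$ from its terminals and from the two $x$-sides, a test experiment has the same faults and Z-detectors as the memory experiment on the same box.
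\item[(ii)] A Z-detector within $6r$ of a terminal is joined to it by a path of boundedly many faults, with probabilities bounded away from 0 and 1.
\end{itemize}
Consider all test experiments with sides at most $2L$ and terminals at least $L$ apart. Let $P_Z(L)$ be the largest failure probability among them for maximum-likelihood decoding from the Z-detectors. By the threshold of a model-based decoder we mean the error rate below which its failure probability in these experiments falls faster than every power of $L$.

The second criterion can use all detectors. Keep any set $A$ of faults active and switch off the others. For $a\in A$, let $m_a$ be the probability that $E_a=1$ given the syndrome. Let $m_a^\ell$ be this probability given only the detectors within distance $\ell$ of $a$. Define
\begin{equation}
\delta(\ell)=\sup\E\,|m_a-m_a^\ell|,
\end{equation}
where the supremum runs over boxes, sets $A$, and faults $a$ at least $2\ell$ from the terminals. Define $\delta_Z(\ell)$ in the same way, using only Z-detectors in both posteriors.

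\begin{theorem}
\label{thm:thr}
Homogeneous independent faults are clearable if either (a) $P_Z(L)=o(L^{-32})$, or (b) $\delta(\ell)=o(\ell^{-3})$.
\end{theorem}

The proof is in Appendices~\ref{app:C} and~\ref{app:D}. By part (a), the decoder learned from one shot suppresses errors exponentially at every error rate below the maximum-likelihood threshold for Z-detectors. The MWPM benchmark of~\cite{Lange} predicts $\lambda$ from Z-detectors, so its threshold is no higher, whatever edge weights it is given.

Part (b) holds whenever the full syndrome has a finite Markov length, uniformly in $A$ (Appendix~\ref{app:C}). The Markov length is expected to diverge first at the optimal threshold~\cite{Negari}. We do not prove this expectation for correlated X and Z errors. We can, however, show that the learned decoder exploits such correlations in a case where the gain is explicit. The example uses the known tolerance of the surface code to $Y$ errors~\cite{Tuckett}.

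\begin{proposition}
Let $d_y=d$ and $2\le d_t\le d$. Between consecutive stabilizer rounds, apply $Y$ independently to each data qubit with probability $p\in(1/4,1/2)$. Add depolarizing circuit noise of sufficiently small constant rate $p'$, depending on $p$. This family is clearable, while every decoder that reads only Z-detectors has failure probability at least $1/2-o(1)$ as $d\to\infty$.
\end{proposition}

\begin{proof}
First take $p'=0$. In one round, the sum of the detectors in a square equals the parity of the $Y$ errors on its four corners. For a given qubit, take squares of sides $1,\dots,\ell$ in one quadrant, all with that qubit as a corner. Their other corners are distinct. They give independent estimates of its error, each correct with probability $[1+(1-2p)^3]/2$. The majority is wrong with probability $e^{-\Omega(\ell)}$.

With $R=48\ell$, the flux of these estimated errors is a shared rule with loss $O(R^3e^{-\Omega(\ell)})$. The circuit noise adds $O(R^3p')$. Choose $\ell$ large and then $p'$ small.

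For the second claim, generate each $Y$ fault as a fair coin with probability $2p$, and as zero otherwise. In one round the coins form supercritical bond percolation on the square lattice of Z-detectors. They join the terminals with probability tending to one~\cite{Kesten}. Flipping the coins on such a path preserves probabilities and the Z-syndrome, but changes $\lambda$.
\end{proof}

\subsection{Repetition code and perfect stabilizers}
\label{sec:rep}

In several standard cases the X-detectors are absent, or are independent of the Z-syndrome and the label. These include the repetition code with circuit-level noise, and the surface code with independent bit and phase flips and either perfect or independently flipped stabilizer measurements. Here $P_Z$ is the optimal failure probability among all decoders. Theorems~\ref{thm:one} and~\ref{thm:thr} then show that the learned decoder works up to the full maximum-likelihood threshold.

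\subsection{Scalability}
\label{sec:scale}

Once $R$ is fixed, the network has constant size and depth, and takes $O(N)$ operations to evaluate. The matching step almost always uses only windows of logarithmic size. A change of readout is necessary for a network of fixed size, as the next statement shows.

\begin{proposition}
Take depolarizing circuit noise at a fixed positive rate, with $d_y=d$ and $d_t\le d$. Consider the architecture of~\cite{Lange}: a fixed number of convolutions on the $k$-nearest-neighbor graph of detector events, mean pooling, and a dense classifier with $h$ ReLU units. For fixed $k$ and $h$, its failure probability is at least $1/2-o(1)$ as $d\to\infty$, even if it is retrained for each $d$.
\end{proposition}

\begin{proof}
Choose $\Theta(\sqrt d)$ faults that flip $\lambda$, at mutual distances $\Omega(\sqrt d)$. Generate each one, of probability $p_a\le1/2$, as a fair coin with probability $2p_a$ and as zero otherwise. Condition on which of them are coins, and on all other faults.

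With probability tending to one there are $j=\Omega(\sqrt d)$ coins, and every ball of radius $d^{1/4}$ centered in $\Omega$ contains more than $k$ events for all coin values. Graph edges then have length $O(d^{1/4})$, so no node depends on two coins. The sum of the node features and the number of nodes are therefore affine functions of the coins.

On each of the at most $2^h$ activation patterns, the inputs to the $h$ units and the output logit are affine in the pooled vector. Multiplying by the number of nodes shows that the prediction is determined by at most $(h+1)2^h$ linear threshold functions of the coins. Each has total influence at most $\sqrt j$~\cite{ODonnell}. Flipping some fixed coin thus changes the prediction with probability at most $(h+1)2^h/\sqrt j$. It always changes $\lambda$.
\end{proof}

\section{Conclusion and Outlook}

We have shown that a decoder can be learned from a single shot, without an error model, and still have a provable threshold and nearly linear decoding time. The threshold is at least that of fully informed matching, and is optimal when the two error types are independent. The training objective is a local event rate that does not shrink with distance, so training never has to observe a logical failure.

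The limitations are mainly quantitative. The constant $\varepsilon_0$ from our proof is extremely small, so the required $R$ and $d$ are far beyond present devices. Exhaustive search over heads is independent of $d$ but impractical. We also do not claim that the decay rate $\alpha$ is optimal, or as large as that of MWPM where both decoders work.

Since the certificate applies to any rule, it would be natural to minimize the residual syndrome by gradient descent and to seek sharper constants. Two theoretical questions remain open here: whether depolarizing circuit noise is clearable up to its full maximum-likelihood threshold, and whether randomized compiling can be dispensed with for non-Pauli noise.

\appendix

\section{Structure of the residual syndrome}
\label{app:A}

Put $\rho=\phi+\psi$, so that $\sigma=\partial\rho$ on $B$. The bit $\rho_f$ depends only on faults within $R+r$ of the owner of $f$. Since $3R-2(R+r)>r$, two families of these bits are independent if their owners are at index distance at least 4.

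The bit $\sigma_b$ involves only faces owned by $b$ and its lower neighbors. Hence two sets of blocks with no near pair between them have independent residual syndromes. Each block is near at most $\Delta=729$ blocks, including itself. We use the standard bound that, in a graph of maximum degree $\Delta$, at most $(e\Delta)^k$ connected sets of size $k$ contain a given vertex.

The first lemma is a cluster expansion, proved by the usual induction for polymer models (see~\cite{SS}).

\begin{lemma}
\label{lem:cluster}
For every $0<\eta<1$ there is $\varepsilon_0>0$ such that, if the loss is at most $\varepsilon_0$, then for all $U\subseteq B$
\begin{equation}
G(U):=\E(-1)^{\sigma(U)}=\exp\sum_{S\subseteq U}\Phi(S).
\end{equation}
The sum is over clusters, and the real numbers $\Phi(S)$ satisfy $|\Phi(S)|\le\eta^{|S|}$.
\end{lemma}

\begin{proof}
Let $z_0=8/\eta$. For complex variables with $|z_b|\le z_0$, define
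\[
G_z(U)=\E\prod_{b\in U}(1-z_b\sigma_b),\qquad \omega(S)=\E\prod_{b\in S}(-z_b\sigma_b).
\]
Every set $S$ contains at least $|S|/125$ blocks whose indices are congruent modulo 5. Their bits $\sigma_b$ are independent, so $|\omega(S)|\le(z_0\varepsilon_0^{1/125})^{|S|}$.

We show by induction on $|U|$ that $G_z(U)\ne0$ and
\begin{equation}
\left|\frac{G_z(U)}{G_z(U\setminus b)}-1\right|\le\frac1\Delta\qquad(b\in U).
\label{eq:ratio}
\end{equation}
Expand the product, and group the terms containing $b$ by the cluster $S$ in which $b$ lies. With $\bar S$ the set of blocks near $S$, independence gives
\[
G_z(U)=G_z(U\setminus b)+\sum_{b\in S\subseteq U}\omega(S)\,G_z(U\setminus\bar S).
\]
By induction, $|G_z(U\setminus\bar S)/G_z(U\setminus b)|\le(1-1/\Delta)^{-\Delta|S|}\le3^{|S|}$. The left side of Eq.~(\ref{eq:ratio}) is thus at most $\sum_{k\ge1}(3e\Delta z_0\varepsilon_0^{1/125})^k$. This is at most $1/\Delta$ for small $\varepsilon_0$.

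Summing the principal logarithms of the ratios gives an analytic $\ln G_z(U)$ that vanishes at $z=0$ and has modulus at most $|U|$. For any set $S$, define
\[
\Phi_z(S)=\sum_{U\subseteq S}(-1)^{|S\setminus U|}\ln G_z(U).
\]
M\"obius inversion gives $\ln G_z(U)=\sum_{S\subseteq U}\Phi_z(S)$. If $S$ is disconnected, then $\ln G_z$ is additive over its parts, and so $\Phi_z(S)=0$.

In general $|\Phi_z(S)|\le|S|2^{|S|}\le4^{|S|}$, and $\Phi_z(S)$ vanishes whenever $z_b=0$ for some $b\in S$. Now set all $z_b=2$. The Schwarz lemma in each variable gives $|\Phi(S)|\le4^{|S|}(2/z_0)^{|S|}=\eta^{|S|}$. At this point the ratios in Eq.~(\ref{eq:ratio}) are positive, so $\Phi(S)$ is real.
\end{proof}

We now merge $B_-$ and $B_+$ into single vertices, giving the vertex set $V=\{-\}\cup B_0\cup\{+\}$. For a bit pattern $\zeta$ on $B$, write $[\zeta]=(\zeta(B_-),\zeta|_{B_0},\zeta(B_+))$. Define
\[
\tau=\bigl(\rho(\Pi_5),\ \sigma|_{B_0},\ \rho(\Pi_{n-5})\bigr).
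\]
This vector has even parity, because $\sigma=\partial\rho$.

\begin{lemma}
\label{lem:law}
Under the hypothesis of Lemma~\ref{lem:cluster}, there is a deterministic bit $c$ such that $\tau+(c,0,c)+[\xi]$ has the same law as $[\zeta]$, where $\zeta$ is obtained by scrambling with rates $0\le\nu_S\le2\eta^{|S|}$.
\end{lemma}

\begin{proof}
Let $\Lambda_-=\rho(\Pi_1)$, $\Lambda_+=\rho(\Pi_{n-1})$ and $\chi_\pm=\E(-1)^{\Lambda_\pm}$. The faces that determine $\Lambda_-$, $\tau$ and $\Lambda_+$ have owners in column $0$, columns $4$ to $n-6$, and column $n-2$, respectively. These three variables are therefore independent.

For $W\subseteq V$, put $g(W)=\E(-1)^{\tau(W)}$. Let $\hat W\subseteq B$ be obtained from $W$ by replacing the vertices $\pm$ with $B_\pm$. Since $\sigma(B_\pm)=\Lambda_\pm+\tau_\pm$,
\begin{equation}
G(\hat W)=g(W)\prod_{i\in W\cap\{-,+\}}\chi_i.
\label{eq:factor}
\end{equation}
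Taking $W=V$ gives $\chi_-\chi_+=G(B)>0$. So $\chi_-$ and $\chi_+$ have a common sign, which we call $(-1)^c$. By Eq.~(\ref{eq:factor}), the characteristic function of $\tau+(c,0,c)$ is positive, and therefore equals $|g(W)|$.

Even parity gives $g(W)=g(V\setminus W)$. Multiplying Eq.~(\ref{eq:factor}) for $W$ and for its complement yields
\[
|g(W)|=\sqrt{\frac{G(\hat W)\,G(B\setminus\hat W)}{G(B)}}
=\exp\Bigl(-\frac12\sum_{S\ \mathrm{split}}\Phi(S)\Bigr).
\]
Here a cluster is split if it meets both $\hat W$ and its complement.

A uniformly random even subset of $S$ has characteristic function 0 at $\hat W$ if $S$ is split, and 1 otherwise. Scrambling with rates $\nu_S$ thus has characteristic function $\exp(-\sum_{S\ \mathrm{split}}\nu_S)$. Since $\xi$ is independent of $\tau$, the lemma follows with $\nu_S=\eta^{|S|}+\Phi(S)/2$.
\end{proof}

\section{Failure probability and decoding time}
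\label{app:B}

We prove Theorem~\ref{thm:cert} by a counting argument in the style of~\cite{Dennis,KP}. We first choose $\eta$ small enough for the inequalities below, and then take $\varepsilon_0$ from Lemma~\ref{lem:cluster}.

\emph{A sparse equivalent error.} Enlarge the probability space so that the two vectors in Lemma~\ref{lem:law} are equal. For a cluster $S$, let $S^+$ consist of the inner blocks within index distance 2 of $S$. This set is connected through faces, and has at most $375|S|$ internal faces. Every even subset of $S$ is the boundary of a flux on those faces.

Sum such fluxes over all selections that make up $\zeta$, and call the result $F$. Then $\partial F=\sigma+\xi$ on the core, and
\[
F(\Pi_5)=\zeta(B_-)=\rho(\Pi_5)+c+\xi(B_-).
\]
By Eqs.~(\ref{eq:flux}) and~(\ref{eq:out}),
\begin{equation}
\hat\lambda+\lambda=(F+M)(\Pi_5).
\label{eq:fail}
\end{equation}

For a set $T$ of faces, let $k_S$ be the number of its faces internal to $S^+$. If $T\subseteq F$, the sum of $k_S$ over all selections is at least $|T|$. Put $\theta=\eta^{-1/750}$. Markov's inequality and the Poisson generating function give
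\[
\Pr(T\subseteq F)\le\theta^{-|T|}\exp\sum_S\nu_S(\theta^{k_S}-1).
\]
A cluster with $k_S>0$ contains one of at most $125|T|$ blocks, and has $\theta^{k_S}\le\eta^{-|S|/2}$. The sum is therefore at most $250|T|\sum_{k\ge1}(e\Delta\sqrt\eta)^k\le|T|$. Hence $\Pr(T\subseteq F)\le q^{|T|}$, with $q=e\eta^{1/750}$.

Regard faces as edges between blocks. Call a connected set of faces \emph{heavy} if at least a quarter of it lies in $F$. There are at most $N$ faces, each adjacent to at most 10 others. For $20eq^{1/4}\le1/4$ and $k\ge1$,
\begin{equation}
\Pr(\text{some heavy set has at least $k$ faces})\le N\sum_{j\ge k}(10e)^j\,2^j\,q^{j/4}\le N2^{-k}.
\label{eq:heavy}
\end{equation}

\emph{Long paths give heavy sets.} Call a connected set of faces a \emph{witness} if at least half of it lies in $F$. A single face of $F$ is a witness.

Every face of every $M_W$ also lies in a witness. To see this, let $F_W$ be the part of $F$ touching $W$. A face in $M_W\setminus F$ lies in a component $K$ of $M_W+F_W$. This component has no boundary on $W$, so $M_W+K$ is a feasible solution. Minimality of $M_W$ gives $|K\cap M_W|\le|K\cap F|$.

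Suppose that a path joins two blocks at index distance $k$, and that each of its faces lies in a witness. Take a shortest chain of witnesses joining these blocks, with consecutive members sharing a block. Nonconsecutive members are disjoint, so each face lies in at most two members. The union is therefore heavy, and it has at least $k$ faces.

\emph{Failure.} The final $M$ always satisfies $\partial M=\partial F$ on the core. If the decoder fails, Eq.~(\ref{eq:fail}) implies that $F+M$ contains a path from column 4 to column $n-5$. Each face of this path lies in a witness. Equation~(\ref{eq:heavy}), with $k=n-9\ge d/R-14$, proves Eq.~(\ref{eq:main}).

\emph{Time.} Lexicographic tie-breaking amounts to slightly perturbing the face weights so that distinct sets have distinct weights. Suppose that $M_{W_f}$ and $M_{B_0}$ differ at $f$. Among the faces touching $W_f$, let $K$ be the component of their difference that contains $f$.

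If all core blocks of $K$ lay in $W_f$, adding $K$ would preserve feasibility of both solutions and improve one of them. So $K$ reaches a core block outside $W_f$, which gives a heavy set with at least $w$ faces. The global matching is therefore needed with probability at most $N2^{-w}$. Its expected cost is $O(1)$ when $w$ is a large enough multiple of $\log N$. The windows cost $N\operatorname{poly}(w)$ in total.

Finally, $\xi$ can be drawn in expected constant time per block. For each block $b$ and each $k$, select each of $(3\Delta)^k$ indices at Poisson rate $\eta^k$. The total rate is finite, so we draw the total count first. For each selection, enumerate the clusters of size $k$ whose first block is $b$, and use the one with the selected index, if it exists. The enumeration costs $e^{O(k)}$, so the expected cost converges for small $\eta$. \qed

\section{Rules from local posteriors}
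\label{app:C}

We show that the noise is clearable if $\delta(\ell)=o(\ell^{-3})$. The same proof applies to $\delta_Z$, with the X-detectors ignored throughout.

Take $\ell=2^jr$ and $R=48\ell$. Tile space-time by cubes of side $3\ell$, and give them eight colors according to the parities of their indices. Order the faults first by color and then lexicographically. Give each fault an independent uniform seed $u_a\in[0,1]$.

An exact posterior sampler visits the faults in this order. At $a$, it subtracts from $s$ the syndrome of the faults already chosen. It evaluates $m_a$ on the remainder, with $A$ consisting of $a$ and all later faults, and chooses $a$ if $u_a<m_a$. By independence of the faults, the syndrome and the output have the joint law of $(s,E)$. In particular, the output reproduces $s$, and the remainder at each step has the law of the syndrome of $A$.

A local sampler does the same with $m_a^\ell$, which we set to zero on impossible inputs. Call $a$ \emph{discrepant} if $u_a$ lies between $m_a$ and $m_a^\ell$, both evaluated along the exact run. For a fault at least $2\ell$ from the terminals, this has probability at most $\delta(\ell)$.

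A local step consults earlier choices only within distance $2\ell$. Along a chain of such dependencies the color never increases, and distinct cubes of one color are at least $3\ell$ apart. The chain therefore visits at most eight cubes, and moves at most $8\cdot3\ell+7\cdot2\ell=38\ell$. It follows that, for fixed seeds, the flux of the local sampler's output is a rule at scale $R$.

Let $b$ be an inner block. If no fault within $39\ell$ of $b$ is discrepant, the two samplers agree within $r$ of $b$, and $\sigma_b=0$ by Eq.~(\ref{eq:flux}). Averaged over the seeds,
\begin{equation}
\Pr(\sigma_b=1)=O(\ell^3\delta(\ell)).
\label{eq:loss}
\end{equation}

Now give equal seeds to faults related by a translation in $4R\mathbb Z^3$. By homogeneity the rule becomes shared. The seeds that affect any one $\sigma_b$ lie in a box with sides less than $4R$. They remain independent, so Eq.~(\ref{eq:loss}) still holds. Summing it over the boundedly many classes shows that some fixed choice of seeds has loss $O(\ell^3\delta(\ell))$. This tends to zero, which proves Theorem~\ref{thm:thr}(b). \qed

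To relate $\delta$ to the Markov length, split the detectors into those flipped by $a$, the others within distance $\ell$, and the rest. Call their values $s_1,s_2,s_3$, and let a prime indicate that $a$ is switched off. The law of $(s_2,s_3)$ does not depend on $a$. In terms of Shannon entropy $\mathsf H$ and mutual information $I$,
\[
I(E_a;s_3|s_1s_2)=\mathsf H(s_3|s_1s_2)-\mathsf H'(s_3|s_1s_2)\le I'(s_1;s_3|s_2).
\]
Pinsker's inequality then gives $\E|m_a-m_a^\ell|\le\sqrt{I'(s_1;s_3|s_2)/2}$. A uniformly finite Markov length means that this conditional mutual information decays exponentially in $\ell$, uniformly in the box, $A$ and $a$. In that case so does $\delta(\ell)$.

\section{Decodability implies local posteriors}
\label{app:D}

We prove that
\begin{equation}
\delta_Z(\ell)=O\bigl(\ell^5P_Z(\ell/2)^{1/4}\bigr).
\label{eq:delta}
\end{equation}
Together with Appendix~\ref{app:C}, this gives Theorem~\ref{thm:thr}(a). The method exchanges parts of two configurations, as in the switching lemma for random currents~\cite{Aizenman} and in disagreement percolation~\cite{Berg}.

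Fix $A$ and $a$, take $\ell$ large, and put $L=\ell/2$. We may assume that $a$ flips two Z-detectors, since otherwise both posteriors equal its prior. View faults as edges between Z-detectors, and let $W$ be the set of Z-detectors within $\ell$ of $a$.

Let $\pi$ be the product law of the active faults, and $P$ the law of the syndrome $s_W$ on $W$. Draw $s_W$, and then two conditionally independent fault configurations $E,E'$. A pair with common syndrome $s_W$ has probability
\[
\mu(E,E')=\pi(E)\pi(E')/P(s_W).
\]
Let $D$ be the set of faults on which they differ.

\emph{Reduction to a long path.} Let $m^*$ be the probability that $E_a=1$, given $s_W$ and the values in $E$ of all faults with an end outside $W$. These data determine the whole Z-syndrome. Jensen's inequality and conditional independence give
\[
(\E|m_a-m_a^\ell|)^2\le\E(m^*-m_a^\ell)^2=\E_\mu[(E_a-E_a')\,m^*].
\]
Pairs with $a\notin D$ contribute zero. Suppose that $a\in D$ and that its component in $D$ has all its vertices in $W$. Exchanging $E$ and $E'$ on this component preserves $\mu$, $s_W$ and $m^*$, and reverses the sign of $E_a-E'_a$. These pairs cancel. The last expression is thus at most the probability that $D$ contains a path from $a$ out of $W$.

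\emph{Placing the path in a test experiment.} Such a path has a minimal subpath in $W$ of diameter at least $L$. The diameter of this subpath is less than $L+2r$, and is attained by its ends along some axis. Enlarge its bounding box by between $3r$ and $4r$ on each side, so that the corners lie in $r\mathbb Z^3$. Intersect it with $\Omega$, and call the result $\Omega'$.

The test experiment on $\Omega'$ along that axis is among those that define $P_Z(L)$. Let $A'$ consist of the active faults in $\Omega'$ that are farther than $r$ from its terminals and from each side of $\Omega'$ that is not a side of $\Omega$. By homogeneity and property (i), they have the same law in the test experiment. Trimming the subpath gives a path in $D\cap A'$ whose ends $u,v\in W$ lie within $6r$ of opposite terminals.

There are $O(\ell^{10})$ choices of $\Omega'$, the axis, $u$ and $v$. Fix one, and let $\mathcal E$ be the event that $D\cap A'$ contains a path from $u$ to $v$. On this event, let $\gamma$ be the first such path in a fixed order. It remains to show that $\mu(\mathcal E)=O(P_Z(L)^{1/2})$.

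\emph{Switching.} The map $(E,E')\mapsto(E+\gamma,E'+\gamma)$ preserves $D$, so it is an involution on $\mathcal E$. It preserves $\pi(E)\pi(E')$. It changes $s_W$ to the pattern $\tilde s_W$ obtained by flipping $u$ and $v$.

For any $J>0$, the event $P(\tilde s_W)>JP(s_W)$ has probability at most $1/J$. Outside this event, the weight $\mu$ of a pair is at most $J$ times that of its image. Hence, for any function $g$ with values in $[0,1]$,
\begin{equation}
\E_\mu[\mathbf 1_{\mathcal E}\,g(E+\gamma)]\le J\,\E_\pi g+1/J.
\label{eq:switch}
\end{equation}

By property (ii), a fixed bounded set $\kappa$ of faults of the test experiment joins $u$ and $v$ to their terminals. Extend $E|_{A'}$ to the test experiment by sampling its other faults independently. Let $g_0(E)$ be the probability that its optimal Z-decoder fails on this extension. Let $g_1(E)$ be the same probability after adding $\kappa$.

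We have $\E_\pi g_0\le P_Z(L)$. Adding $\kappa$ changes probabilities by a bounded factor, so $\E_\pi g_1=O(P_Z(L))$. The sum $\gamma+\kappa$ changes the label and no Z-detector, so $g_0(E)+g_1(E+\gamma)=1$ on $\mathcal E$. Equation~(\ref{eq:switch}) now gives
\[
\mu(\mathcal E)\le P_Z(L)+O(JP_Z(L))+1/J.
\]
Optimizing over $J$ and summing over the $O(\ell^{10})$ choices proves Eq.~(\ref{eq:delta}). \qed

\end{document}
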